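\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}\newcommand{\mD}{\mathbf{\Delta}}
\newcommand{\mE}{\mathbf{E}}\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mL}{\mathbf{L}}\newcommand{\mM}{\mathbf{M}}
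\newcommand{\mP}{\mathbf{P}}\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}\newcommand{\mS}{\mathbf{S}}
\newcommand{\mW}{\mathbf{W}}\newcommand{\mZ}{\mathbf{Z}}

\title{High-precision Estimation of Random Walks\\ via Harnack's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ahmadinejad, Kelner, Murtagh, Peebles,
Sidford, and Vadhan (FOCS '20) that random walk probabilities on Eulerian
digraphs can be estimated to within $\pm\eps$ in deterministic space
$O(\log N\cdot\log\log(N/\eps))$, where $N$ is the input length. The original
proof was simplified by Chen et al.\ (FOCS '23) and again by Chattopadhyay and
Liao (ITCS '24). All three proofs track the error through a recursion by means
of a specialized notion of spectral approximation.

Our proof needs no such notion. We define a matrix polynomial $\mF(z)$ that
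equals the derandomized walk at $z=0$ and the true walk at $z=1$. One short
induction, using the triangle inequality and the positivity of the Poisson
kernel, shows that $\|\mF(z)\|\le1$ for $|z|\le2$. The coefficients of $\mF$
therefore decay geometrically, and the algorithm adds up the first
$O(\log(N/\eps))$ of them.
\end{abstract}

\section{Introduction}

In this paper, we give a simple proof of the following theorem of Ahmadinejad
et al.~\cite{AKM20}. A digraph is \emph{Eulerian} if each vertex has as many
incoming as outgoing edges. Undirected graphs are a special case, since an
undirected edge can be read as two opposite directed edges.

\begin{theorem}[informally stated (see also Theorem~\ref{thm:main})]
\label{thm:intro}
The $k$-step transition probabilities of the random walk on an Eulerian digraph
of bitlength $N$ can be computed to within any inverse polynomial additive error
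in deterministic space $\tO(\log(kN))$.
\end{theorem}

We prove the full formal statement \cite[Theorem 8.1]{AKM20}, with the same
space bound. It allows irregular graphs, a different graph at each step, and
arbitrarily small error. Besides the integral formulas of Poisson and Cauchy,
the proof takes for granted only explicit expanders and logspace integer
arithmetic. It occupies Sections~\ref{sec:product}--\ref{sec:walks}. In
Section~\ref{sec:laplacian} we also recover the Eulerian Laplacian solver of
\cite{AKM20} as a corollary.

\subsection{Derandomization of Space-Bounded Computation}

Estimating random walk probabilities on general digraphs is complete for
randomized logspace, and Saks and Zhou~\cite{SZ99} showed how to do it in
deterministic space $O(\log^{3/2}N)$. A recent preprint~\cite{Ope26} announces
that $\mathrm{L}=\mathrm{BPL}$, which gives Theorem~\ref{thm:intro} for all
digraphs. That argument solves a much harder problem with much heavier
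machinery, and we use nothing from it.

We know of three earlier proofs for the Eulerian case, the last two stated for
regular branching programs. Each starts from the derandomized square of Rozenman
and Vadhan~\cite{RV05}, which is the graph form of the generator of
Impagliazzo, Nisan, and Wigderson~\cite{INW94}. In nearly logarithmic space this
gives error $1/\mathrm{polylog}(N)$, and the difficulty is to reduce that error.

Ahmadinejad et al.~\cite{AKM20}, building on \cite{MRSV17}, reduce the problem
to inverting a Laplacian. They introduce unit-circle approximation, use it to
analyze an approximate LU factorization of a cycle-lifted graph, and apply
Richardson iteration. Chen, Hoza, Lyu, Tal, and Wu~\cite{CHLTW23} replace the
factorization by a ``shortcut graph.'' They analyze the iteration with a
purpose-built seminorm and a potential argument based on the singular-value
approximation of \cite{APPSV23}.

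The simplest previous proof known to us is that of Chattopadhyay and
Liao~\cite{CL24}, who use a recursion from \cite{CL20} in place of Laplacians.
They derive an identity for the error of the order-$m$ estimate in terms of the
errors of all orders up to $m$ on the two halves of the walk. They then bound
this error in the sense of singular-value approximation, by induction on both
$m$ and the walk length, with a sequence of bounds tuned to absorb the
convolutions in the identity.

\subsection{Interpolation, Contractions, and Harnack's Inequality}

Let $\mW_1,\ldots,\mW_k$ be the transition matrices to be multiplied. For a
dyadic interval $I\subseteq[k]$ with halves $I'$ and $I''$, let $\mA_I$ be the
derandomized product of the steps in $I$. Let $\mD_I=\mA_{I'}\mA_{I''}-\mA_I$ be
the error made in joining the two halves. We put these errors back gradually,
by setting
\[
\mF_{\{t\}}(z)=\mW_t,\qquad \mF_I(z)=\mF_{I'}(z)\,\mF_{I''}(z)+(z-1)\,\mD_I .
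\]
Then $\mF_I(0)$ is the derandomized product and $\mF_I(1)$ is the true one.

Our only induction hypothesis is that $\mF_I(z)$ is a \emph{contraction} (a
matrix of norm at most $1$) for all $z$ in a disk. A product of contractions is
a contraction, so multiplying the two halves costs nothing. This is why the
error does not grow linearly with $k$. To absorb the term $(z-1)\mD_I$ we use
two facts. First, expansion implies that $\mA_{I'}\mA_{I''}+w\mD_I$ is a
contraction even for large complex $w$. Second, by Harnack's inequality,
$\mF_{I'}(z)\mF_{I''}(z)$ is a convex combination of its value
$\mA_{I'}\mA_{I''}$ at the origin and some other contraction. The first of these
gets weight $\Omega(1/\log k)$ if we shrink the radius of the disk by
$1/\log k$, and we can afford to do so at each of the $\log k$ levels. Cauchy's
estimate then bounds the errors of all orders at once.

What is new here is this analysis (Section~\ref{sec:interpolation}). The
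estimates themselves are not new. The partial sums of the coefficients of
$\mF_I$ satisfy the recursion of \cite{CL20,CL24}, and our formula for them
(Lemma~\ref{lem:coeff}) is the shortcut Richardson iteration of \cite{CHLTW23};
the two were shown to be equivalent in \cite{CL24}. The construction in
Section~\ref{sec:product} follows \cite{RV05} and its extension to irregular
graphs in \cite{MRSV19}. The condition that $\mM+w\mD$ be a contraction for all
$w$ in a disk is known in operator theory as one form of Shmul'yan's pre-order
(see \cite[Theorem 1.1]{tH14}, and \cite{BS15} for its relation to Harnack
domination). Another form of that pre-order is essentially singular-value
approximation. We do not use these equivalences.

\section{Preliminaries}

\subsection{Notation}

\paragraph{Graphs.}
Digraphs may have loops and parallel edges, and are given by listing their
edges. Entry $(u,v)$ of a transition matrix is the probability that a step from
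$u$ leads to $v$. (This is the transpose of the convention in \cite{AKM20}.)
Throughout, $G_1,\ldots,G_k$ are digraphs on $[n]$ in each of which vertex $v$
has indegree and outdegree $d_v\ge1$. Their transition matrices are
$\mW_1,\ldots,\mW_k$, and $N$ is the input length, so that $n$, $k$, and
$\sum_vd_v$ are at most $N$. By appending graphs that consist only of loops, we
may assume that $k=2^\ell$ with $\ell\ge1$.

\paragraph{Norms.}
We give $\C^n$ the inner product $\langle x,y\rangle=\sum_vd_v\overline{x_v}y_v$,
and $\|\cdot\|$ denotes the resulting norm and its operator norm. Applying a
matrix $\mM$ to a standard basis vector shows that
\begin{equation}\label{eq:entry}
|\mM_{uv}|\le\sqrt{d_v/d_u}\cdot\|\mM\|\le N\cdot\|\mM\|.
\end{equation}

\paragraph{Intervals.}
We write $(s,t]=\{s+1,\ldots,t\}$. A \emph{dyadic interval of height $h$} is a
set $I=(s,s+2^h]\subseteq[k]$ with $s$ divisible by $2^h$. If $h\ge1$, its left
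and right halves are denoted $I'$ and $I''$. Any two dyadic intervals are nested
or disjoint.

\subsection{Model of Space-Bounded Computation}

Only work tapes count toward the space bound. As usual, algorithms that use at
least logarithmic space can be composed by recomputing intermediate bits on
demand, and their space bounds add. Sums and products of lists of integers, and
quotients of integers, can be computed in logspace~\cite{HAB02}.

\begin{proposition}\label{prop:product}
The product of $p\ge2$ rational matrices of total bitlength $M$ can be computed
exactly in space $O(\log M\cdot\log p)$.
\end{proposition}
\begin{proof}
Clear denominators and multiply along a balanced binary tree. Every partial
product has bitlength $\poly(M)$, so each level of the tree adds $O(\log M)$
space.
\end{proof}

\subsection{Expanders}

We use explicit expanders of all sizes, obtained by powering a constant-degree
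family.

\begin{lemma}[{\cite[Theorem 3.3]{MRSV19}}]\label{lem:expanders}
For every $\lambda\in(0,1)$ there are an integer $c=\poly(1/\lambda)$ and
$c$-regular undirected multigraphs $H_q$ on $[q]$, for all $q\ge1$, with the
following properties.
\begin{enumerate}
\item The transition matrix of $H_q$ has norm at most $\lambda$ on the vectors
whose entries sum to zero.
\item There is a permutation $\Rot_q$ of $[q]\times[c]$, computable in space
$O(\log(qc))$, such that the first coordinate of $\Rot_q(a,b)$ is the $b$th
neighbor of $a$.
\end{enumerate}
\end{lemma}

We fix $\lambda=1/(24\ell)$, so that $\log c=O(\log\log N)$.

\section{Derandomized Product of Eulerian Digraphs}\label{sec:product}

In this section we construct the matrices $\mA_I$. A \emph{port of height $h$}
at a vertex $v$ is a pair $(v,a)$ with
$a\in[d_v]\times[c]^h\cong[d_vc^h]$. Let $\Omega_h$ be the set of all ports of
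height $h$, so that $\Omega_{h+1}=\Omega_h\times[c]$.

\begin{definition}[Derandomized Product \cite{RV05,MRSV19}]\label{def:product}
For each dyadic interval $I$ of height $h$ we define a permutation $\pi_I$ of
$\Omega_h$. Let $\pi_{\{t\}}(u,i)=(v,j)$ if the $i$th edge of $G_t$ out of $u$
is its $j$th edge into $v$. This is a permutation because $G_t$ is Eulerian. For
$h\ge1$, the permutation $\pi_I$ updates $(v,a,b)\in\Omega_{h-1}\times[c]$ in
three invertible steps:
\[
(v,a)\gets\pi_{I'}(v,a);\qquad
(a,b)\gets\Rot_{d_vc^{h-1}}(a,b);\qquad
(v,a)\gets\pi_{I''}(v,a).
\]
Let $(\mA_I)_{uv}$ be the fraction of the ports at $u$ that $\pi_I$ sends to
ports at $v$. In particular, $\mA_{\{t\}}=\mW_t$. For $h\ge1$, let
$\mD_I=\mA_{I'}\mA_{I''}-\mA_I$.
\end{definition}

The next lemma contains all that we need to know about these matrices.

\begin{lemma}\label{lem:product}
Let $I$ be a dyadic interval of height $h$.
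\begin{enumerate}
\item $\mA_I$ can be computed in space $O(\log N\cdot\log\log N)$.
\item $\|\mA_I\|\le1$.
\item If $h\ge1$, then $\|\mA_{I'}\mA_{I''}+w\mD_I\|\le1$ for all $w\in\C$ with
$|w|\le24\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=(s,s+2^h]$, and store a port as $(v,a_0,\ldots,a_h)$. Unrolling the
recursion gives the following in-place program for $\pi_I$. For
$i=1,\ldots,2^h$, apply $\pi_{\{s+i\}}$ to $(v,a_0)$; then, unless $i=2^h$,
apply $\Rot_{d_vc^j}$ to $((a_0,\ldots,a_j),a_{j+1})$, where $2^j$ is the
largest power of two dividing $i$. Running this program on every port and
counting takes space $O(\log N+\ell\log c)$. This proves Item~1.

Give $\C^{\Omega_h}$ the standard inner product scaled by $c^{-h}$. The map
$\mE_h\colon\C^n\to\C^{\Omega_h}$ defined by $(\mE_hx)(v,a)=x_v$ is then an
isometry, and its adjoint $\mE_h^*$ averages over the ports at each vertex. The
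map $\mR_I\colon y\mapsto y\circ\pi_I$ is unitary, and
$\mA_I=\mE_h^*\mR_I\mE_h$. This proves Item~2.

For Item~3, write $\mE=\mE_{h-1}$. Let $\mJ=\mE\mE^*$, the orthogonal projection
onto the vectors that are constant on the ports at each vertex. Let $\mH$ be the
block diagonal matrix that acts on the ports at $v$ by the transition matrix of
$H_{d_vc^{h-1}}$. When $b$ is uniform, the middle step of
Definition~\ref{def:product} moves $a$ to a random neighbor in this expander,
and the new value of $b$ has no effect on the final vertex. Hence
\[
\mA_I=\mE^*\mR_{I'}\,\mH\,\mR_{I''}\mE
\qquad\text{and}\qquad
\mA_{I'}\mA_{I''}=\mE^*\mR_{I'}\,\mJ\,\mR_{I''}\mE .
\]
It therefore suffices to show that $\|\mJ+w(\mJ-\mH)\|\le1$. This operator is
the identity on the image of $\mJ$. It preserves the orthogonal complement,
where it equals $-w\mH$ and has norm at most $|w|\lambda\le1$.
\end{proof}

\section{Interpolating to the True Product}\label{sec:interpolation}

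For each dyadic interval $I$, define a polynomial with matrix coefficients by
\begin{equation}\label{eq:F}
\mF_{\{t\}}(z)=\mW_t,\qquad
\mF_I(z)=\mF_{I'}(z)\,\mF_{I''}(z)+(z-1)\,\mD_I .
\end{equation}
By induction, $\mF_I(0)=\mA_I$ and $\mF_{[k]}(1)=\mW_1\cdots\mW_k$. The goal of
this section is the following bound.

\begin{theorem}\label{thm:disk}
If $I$ has height $h$, then $\|\mF_I(z)\|\le1$ for all $z\in\C$ with
$|z|\le3-h/\ell$.
\end{theorem}

We use Harnack's inequality in the following form.

\begin{lemma}\label{lem:harnack}
Let $\mG$ be a matrix polynomial with $\|\mG(\zeta)\|\le1$ whenever $|\zeta|=r$.
If $|z|<r$ and $0\le\theta\le\frac{r-|z|}{r+|z|}$, then
$\|\mG(z)-\theta\,\mG(0)\|\le1-\theta$.
\end{lemma}
\begin{proof}
Let $\zeta$ be uniform on the circle of radius $r$. The Poisson kernel
$K=(r^2-|z|^2)/|\zeta-z|^2$ satisfies $K\ge\theta$ and $\E[K]=1$. Poisson's
formula gives $\mG(z)=\E[K\,\mG(\zeta)]$ and $\mG(0)=\E[\mG(\zeta)]$. So
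\[
\|\mG(z)-\theta\,\mG(0)\|=\|\E[(K-\theta)\,\mG(\zeta)]\|\le\E[K-\theta]=1-\theta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
We induct on $h$. The case $h=0$ is Item~2 of Lemma~\ref{lem:product}. For
$h\ge1$, the polynomial $\mG=\mF_{I'}\mF_{I''}$ has norm at most $1$ on the disk
of radius $r=3-(h-1)/\ell$, and $\mG(0)=\mA_{I'}\mA_{I''}$. Let
$|z|\le r-1/\ell$. Then Lemma~\ref{lem:harnack} applies with $\theta=1/(6\ell)$,
and Item~3 of Lemma~\ref{lem:product} applies with $w=(z-1)/\theta$, because
$|z-1|\le4$. Thus
\[
\|\mF_I(z)\|\;\le\;\|\mG(z)-\theta\,\mG(0)\|
+\theta\cdot\|\mA_{I'}\mA_{I''}+w\mD_I\|\;\le\;(1-\theta)+\theta\;=\;1.
\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tail}
Write $\mF_{[k]}(z)=\sum_j\mC_jz^j$. For every $m\ge0$,
\[
\|\mW_1\cdots\mW_k-(\mC_0+\cdots+\mC_m)\|\le2^{-m}.
\]
\end{corollary}
\begin{proof}
For $\zeta$ uniform on the circle of radius $2$ we have
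$\mC_j=\E[\zeta^{-j}\mF_{[k]}(\zeta)]$. So $\|\mC_j\|\le2^{-j}$ by
Theorem~\ref{thm:disk}. The sum of all the $\mC_j$ is
$\mF_{[k]}(1)=\mW_1\cdots\mW_k$.
\end{proof}

\section{Estimating Random Walk Probabilities}\label{sec:walks}

In this section we compute the coefficients $\mC_j$ in small space, which proves
the main theorem.

\begin{theorem}\label{thm:main}
Given Eulerian digraphs $G_1,\ldots,G_k$ on $[n]$ with common vertex degrees and
$\eps\in(0,1)$, every entry of $\mW_1\mW_2\cdots\mW_k$ can be computed to within
$\pm\eps$ in deterministic space $O(\log N\cdot\log\log(N/\eps))$, where $N$ is
the input length.
\end{theorem}

Applying this to $k$ copies of one graph of bitlength $N$ gives space
$O(\log(kN)\cdot\log\log(kN/\eps))$, which is Theorem~\ref{thm:intro}.

To express $\mC_j$ as a short product, we define two matrices $\mB$ and $\mD$
made of $n\times n$ blocks indexed by $s,t\in\{0,\ldots,k\}$. For $s\le t$, the
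maximal dyadic subintervals $I_1,\ldots,I_p$ of $(s,t]$, listed from left to
right, partition $(s,t]$. At most two of them have any given height, so
$p=O(\ell)$. Set
\[
\mB_{s,t}=\mA_{I_1}\cdots\mA_{I_p},
\]
so that $\mB_{s,s}$ is the identity. Set $\mD_{s,t}=\mD_{(s,t]}$ when $(s,t]$ is
dyadic of positive height. All other blocks of $\mB$ and $\mD$ are zero.

\begin{lemma}\label{lem:coeff}
For every $j\ge0$, the coefficient $\mC_j$ is the $(0,k)$ block of
$\mB(\mD\mB)^j$.
\end{lemma}
\begin{proof}
A \emph{tiling} of an interval is a partition of it into dyadic intervals. Give
a tile $\{t\}$ the weight $\mW_t$ and a longer tile $I$ the weight
$z\mD_I-\mD_I$. The weight of a tiling is the product of the weights of its
tiles from left to right. A tiling of a dyadic interval $I$ is either the single
tile $I$, or a tiling of $I'$ followed by a tiling of $I''$. By \eqref{eq:F},
the tilings of $I$ therefore have total weight $\mF_I(z)$. A tiling of a general
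interval $(s,t]$ consists of one tiling of each of $I_1,\ldots,I_p$. So at $z=0$
the tilings of $(s,t]$ have total weight
$\mF_{I_1}(0)\cdots\mF_{I_p}(0)=\mB_{s,t}$.

To extract the coefficient of $z^j$ from the tilings of $[k]$, we choose the $j$
tiles $(s_1,t_1],\ldots,(s_j,t_j]$ that contribute a factor of $z$, and sum over
the tilings of the gaps around them at $z=0$. This gives
\[
\mC_j=\sum_{s_1<t_1\le s_2<\cdots\le s_j<t_j}
\mB_{0,s_1}\,\mD_{s_1,t_1}\,\mB_{t_1,s_2}\cdots\mD_{s_j,t_j}\,\mB_{t_j,k}
=\big(\mB(\mD\mB)^j\big)_{0,k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps<2^{-N}$, then the space bound is $\Omega(\log^2N)$, and we compute the
product exactly by Proposition~\ref{prop:product}. Otherwise, let
$m=\lceil\log_2(N/\eps)\rceil=O(N)$ and output the $(0,k)$ block of
\[
\sum_{j=0}^m\mB(\mD\mB)^j .
\]
By Lemma~\ref{lem:coeff}, Corollary~\ref{cor:tail}, and \eqref{eq:entry}, every
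entry has error at most $N2^{-m}\le\eps$. The computation is a composition of
three stages, each with output of length $\poly(N)$.
\begin{enumerate}
\item List all the matrices $\mA_I$. This takes space
$O(\log N\cdot\log\log N)$ by Lemma~\ref{lem:product}.
\item Form $\mD$ and $\mB$. Each block of $\mB$ is a product of $O(\ell)$
matrices, so this takes space $O(\log N\cdot\log\log N)$ by
Proposition~\ref{prop:product}.
\item Compute and add the $m+1$ products. Each has at most $2m+1$ factors, so
this takes space $O(\log N\cdot\log m)$ by Proposition~\ref{prop:product}.
\end{enumerate}
The total is $O(\log N\cdot\log\log(N/\eps))$.
\end{proof}

\section{Inverting Eulerian Laplacians}\label{sec:laplacian}

The proof of the main theorem is now complete. In \cite{AKM20} it was deduced
from a Laplacian solver \cite[Theorem 7.1]{AKM20}. For completeness, we show
that the solver follows from it by summing a geometric series.

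\begin{corollary}
Given an Eulerian digraph $G$ with transition matrix $\mW$ and $\eps\in(0,1)$,
every entry of the Moore--Penrose pseudoinverse $\mL^+$ of $\mL=\mI-\mW$ can be
computed to within $\pm\eps$ in deterministic space
$O(\log N\cdot\log\log(N/\eps))$.
\end{corollary}
\begin{proof}
The kernels of $\mL$ and $\mL^\top$ are spanned by the restrictions of the
all-ones vector and of the degree vector, respectively, to the connected
components of $G$. The components can be found in logspace~\cite{Rei08}, and
hence so can the Euclidean projections $\mP=\mL^+\mL$ and $\mQ=\mL\mL^+$. If
$\eps<2^{-N}$, we compute $\mL^+=(\mL^\top\mL+\mI-\mP)^{-1}\mL^\top$ exactly in
space $O(\log^2N)$~\cite{BCP83}. So assume that $\eps\ge2^{-N}$.

Let $\mZ=(\mI+\mW)/2$, the transition matrix of $G$ with $d_v$ loops added at
each vertex $v$, and let $\mS=\frac12\sum_{t<\tau}\mZ^t$. Since
$\mS\mL=\mI-\mZ^\tau$, we have
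\[
\mP\mS\mQ=\mL^+-\mP\mZ^\tau\mL^+ .
\]
Let $X$ be the space of real vectors whose degree-weighted sum on each component
is zero. It is invariant under $\mZ$ and complementary to $\ker\mL$. For
$x\in X$, each $|x_v|$ is at most the difference between two entries of $x$ in
the component of $v$. Applying Cauchy--Schwarz along a path between them gives
\[
\langle x,\mL x\rangle=\frac12\sum_{(u,v)\in E(G)}(x_u-x_v)^2\ge\frac{\|x\|^2}{2N^2}.
\]
It follows that $\|x\|\le2N^2\|\mL x\|$ and, as $\|\mW\|\le1$, that
$\|\mZ x\|^2\le\|x\|^2-\frac12\langle x,\mL x\rangle\le(1-\frac1{4N^2})\|x\|^2$.

Write column $v$ of $\mL^+$ as $x+y$ with $x\in X$ and $y\in\ker\mL$. Then
$\mL x$ is column $v$ of $\mQ$, so $\|x\|\le2N^3$. Also
$\mP\mZ^\tau y=\mP y=0$. Thus every entry of $\mP\mZ^\tau\mL^+$ has magnitude at
most $2N^3e^{-\tau/(8N^2)}$, which is at most $\eps/2$ for some
$\tau=\poly(N)$. Finally, we estimate each $\mZ^t$ with $t<\tau$ to within
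$\pm\eps/(\tau n^2)$ using Theorem~\ref{thm:main}. The entries of $\mP$ and
$\mQ$ have magnitude at most $1$, so this determines $\mP\mS\mQ$ to within
$\pm\eps/2$.
\end{proof}

\end{document}
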